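\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Exp}{\operatorname{Exp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Finiteness of Fr\'echet means]
{Finiteness of Fr\'echet means of finite samples on spheres and compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite weighted sample on a sphere has only finitely many Fr\'echet means, local or global, unless it lies in a great sphere of codimension two. The sample is not assumed to be concentrated or generic. On any compact symmetric space we show that the means occupy only finitely many positions relative to the data. They are finite in number under a linear spanning condition, and this condition cannot be replaced by the absence of continuous symmetries. We also obtain finiteness of the rotational residuals in rotation averaging and in pose graph optimization. The proof separates the multivalued, logarithmic part of the Riemannian distance from its algebraic part.
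\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement}
Let $M$ be a compact connected Riemannian symmetric space with distance $d$, and let $G$ be the identity component of its isometry group. We fix an orthogonal representation of $G$ on a Euclidean space $E$ and an equivariant embedding $M\subset E$, which need not be isometric. Such an embedding always exists \cite{Mo}. The usual examples are the sphere $\Sph^m\subset\R^{m+1}$, the rotation group $SO(\ell)\subset\R^{\ell\times\ell}$, and the projective spaces and Grassmannians, viewed as sets of orthogonal projectors.

The \emph{relative position} $[x,y]$ of two points of $M$ is the $G$-orbit of the pair $(x,y)$. It determines both $d(x,y)$ and the scalar product $\langle x,y\rangle$ in $E$.

Given points $q_1,\ldots,q_n\in M$, weights $w_1,\ldots,w_n>0$ and a real exponent $p>1$, we consider the Fr\'echet function
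\begin{equation}\label{f}
f(x)=\sum_{k=1}^n w_k\,d(x,q_k)^p,\quad x\in M.
\end{equation}
Its global minimizers are the \emph{Fr\'echet means} of the sample and its local minimizers are the \emph{Karcher means}. The classical case is $p=2$.

Many estimation problems lead to a more general function. Recall that a Nash manifold is a semialgebraic analytic submanifold of a Euclidean space, and that a Nash map is an analytic map with semialgebraic graph, for instance a polynomial one. Given a Nash manifold $X$ and Nash maps $g:X\to\R$ and $a_k,b_k:X\to M$, we set
\begin{equation}\label{F}
F(x)=g(x)+\sum_{k=1}^n w_k\,d\big(a_k(x),b_k(x)\big)^p,\quad x\in X.
\end{equation}
We denote by $\St(F)$ the set of stationary points of $F$ in the sense of Definition \ref{d1}. It contains all local minimizers, and all points at which $F$ is differentiable with zero differential. We study three finiteness problems.

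\smallskip
\noindent(FP1) Decide whether the residuals $[a_k(x),b_k(x)]$ can take infinitely many values as $x$ ranges over $\St(F)$.

\noindent(FP2) Find a condition on the sample alone under which \eqref{f} has finitely many means, whatever the weights and the exponent.

\noindent(FP3) Decide whether a finite sample with infinitely many means must be invariant under a continuous group of isometries.

\subsection{Motivations}
Fr\'echet means \cite{Fr,Ka} replace the arithmetic mean in the statistics of directions, rotations, subspaces and shapes \cite{BP,Ke}. In positive curvature they need not be unique, and one would like to know at least that they are isolated. This also matters for computation. If $\St(f)$ is finite, then any iteration whose steps tend to zero and whose limit points are stationary converges, since its set of limit points is connected.

The function \eqref{F} covers problems with several unknowns. Suppose that relative rotations $R_{uv}$ and translations $t_{uv}$ are measured along the edges of a finite graph. Pose graph optimization then consists in minimizing
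\begin{equation}\label{pose}
\sum_{(u,v)}w_{uv}\,d(R_uR_{uv},R_v)^2+\sum_{(u,v)}w'_{uv}\,|t_v-t_u-R_ut_{uv}|^2
\end{equation}
over $R_u\in SO(3)$ and $t_u\in\R^3$. Minimizing the first sum alone is the rotation averaging problem of computer vision \cite{HTDL}.

\subsection{Known results}
Most earlier work concerns uniqueness. The mean is unique when the data lie in a sufficiently small ball \cite{Ka,KeW,Af}; on the sphere, with $p=2$, an open hemisphere is enough \cite{BF,Af}. It is also unique for almost every sample \cite{AM}. These results leave out the samples that are both spread out and non-generic, such as regular designs. On the prevalence of non-uniqueness we refer to \cite{HL}, and on means with a degenerate Hessian to \cite{EH}.

For arbitrary samples and $p=2$, the local minimizers are known to be finite in number on the circle \cite{HH} and on $SO(3)$ \cite{HTDL}. In these two spaces the squared distance is strictly convex away from the cut locus. This fails on $\Sph^2$ as soon as the distance exceeds $\pi/2$. General results of tame geometry \cite{vdD} show that $\St(F)$ has finitely many connected components, but they do not exclude curves of stationary points. We know of no earlier answer to (FP3), even for $\Sph^2$ and $p=2$.

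Our main tool comes from Ax's proof of the functional Schanuel conjecture \cite{Ax} (see also \cite{Ro}). The closest use of this circle of ideas that we know is the recent proof by Am\'endola and Rodriguez \cite{AR} that a Gaussian mixture has finitely many modes. There the transcendental terms are exponentials of polynomials, while here they are powers of logarithms of algebraic functions.

\subsection{Main results}
Our first theorem answers (FP1).

\begin{theorem}\label{t1}
Let $F$ be given by \eqref{F}, with positive weights and $p>1$. Then the map
\begin{equation}\label{res}
x\longmapsto\big([a_1(x),b_1(x)],\ldots,[a_n(x),b_n(x)]\big)
\end{equation}
takes finitely many values on $\St(F)$, and it is constant on each connected component of $\St(F)$.
\end{theorem}

From it we derive the following answer to (FP2).

\begin{theorem}\label{t2}
Let $f$ be given by \eqref{f}, with positive weights and $p>1$, and let $V\subset E$ be the linear span of $q_1,\ldots,q_n$.
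\begin{enumerate}
\item[(i)] The orthogonal projection of $\St(f)$ on $V$ has at most $C(M,n)$ points, where $C(M,n)$ does not depend on the sample, the weights or $p$. In particular, if $M\subset V$, then $f$ has at most $C(M,n)$ stationary points.
\item[(ii)] If $M=\Sph^m\subset\R^{m+1}$, then $\St(f)$ is a union of at most $C(n)$ orbits of the orthogonal group of $V^\perp$, where $C(n)$ depends only on $n$. In particular, if $\dim V\geq m$, then $f$ has at most $2C(n)$ stationary points.
\item[(iii)] Let $H$ be a closed subgroup of $G$ and let $\bar d$ be the quotient distance on $M/H$. Then the vector $(\bar d(\cdot,Hq_k))_{1\leq k\leq n}$ takes finitely many values on the set of local minimizers of $\sum_kw_k\bar d(\cdot,Hq_k)^p$.
\end{enumerate}
\end{theorem}

By (ii), the answer to (FP3) is positive on spheres. It is negative in general, already for the complex projective plane, which is Kendall's space of shapes of four points in the plane \cite{Ke}.

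\begin{theorem}\label{t3}
Let $M=\C P^2$ with the Fubini--Study metric, let $p=2$, and give equal weights to the four points
\begin{equation}\label{four}
[2:0:1],\quad[2:0:-1],\quad[0:2:1],\quad[0:2:-1].
\end{equation}
Only finitely many isometries preserve this sample, and its set of Fr\'echet means is the circle $\{[1:e^{it}:0]:\ t\in\R\}$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} involve no assumption of concentration, genericity or nondegeneracy, and they apply to smooth saddle points as well as to minimizers. Theorem \ref{t1} shows, for every graph and every set of measurements, that the rotational residual angles at the stationary points of \eqref{pose} belong to a finite list. Part (iii) of Theorem \ref{t2} applies to Stiefel manifolds and flag manifolds with their quotient metrics, and to Kendall's shape spaces in every dimension.

The condition $\dim V\geq m$ in (ii) is sharp. For $m\geq2$, give equal weights to $\pm e_1,\ldots,\pm e_{m-1}$, where $(e_j)$ is the standard basis of $\R^{m+1}$. Since $s^p+(\pi-s)^p$ is minimal only at $s=\pi/2$, the means fill the great circle orthogonal to these points. The condition $p>1$ is sharp too. For $p=1$, two distinct non-antipodal points of $\Sph^2$ with equal weights have a whole segment of means.

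We do not compute the constants $C(M,n)$ and $C(n)$. We also make no claim about general analytic Riemannian manifolds, because the proof uses the form of the distance in a symmetric space.

\section{Preliminary properties}
This section collects the facts we need on stationary points, on the distance of $M$ and on logarithmic derivatives. Since $F$ need not be differentiable, we use the following notion.

\begin{defn}\label{d1}
A point $x\in X$ is stationary for $F$ if $F(x')\geq F(x)-o(|x'-x|)$ as $x'\to x$ in $X$.
\end{defn}

By an arc we mean a real analytic map defined on an open interval, and by a subarc its restriction to a nonempty open subinterval. A complex valued function is called Nash if its real and imaginary parts are. We use freely the basic properties of semialgebraic sets \cite{BCR}. In particular, such a set is a finite union of Nash manifolds, a semialgebraic map on a Nash manifold is Nash outside a semialgebraic set of smaller dimension, and a Nash function on a ball is algebraic over the field of rational functions. Compact subgroups of $O(E)$ are real algebraic sets, so $M$ and the relation $[x,y]=[x',y']$ are semialgebraic.

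We also use the o-minimal structure $\R_{\rm an,exp}$. Semialgebraic sets, the sine and cosine on bounded intervals, and the function $(s,p)\mapsto s^p$ are definable in it, and so is every set obtained from them by a first order formula. It has the following two properties; see \cite{vdDM} and \cite[Chapter 3]{vdD}.
\begin{enumerate}
\item[(O1)] A definable set is a finite union of analytic submanifolds, each analytically diffeomorphic to a Euclidean space.
\item[(O2)] In a definable family of sets, the number of connected components is bounded.
\end{enumerate}

Fix $o\in M$, let $\Exp$ be the exponential map at $o$, and let $\fa\subset T_oM$ be the tangent space of a maximal flat through $o$. Then $T=\Exp\fa$ is a totally geodesic flat torus, and every tangent vector of $M$ is carried into $\fa$ by some element of $G$ \cite[Chapters V and VII]{He}. Applying this to the initial velocity of a shortest geodesic, we get
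\begin{equation}\label{dist}
d(x,y)=\min\big\{|\theta|:\ \theta\in\fa,\ [o,\Exp\theta]=[x,y]\big\}.
\end{equation}
Choose linear coordinates $\theta_1,\ldots,\theta_r$ on $\fa$ in which the period lattice of $\Exp$ is $2\pi\Z^r$. Let $\T$ be the unit circle of $\C$, and define the diffeomorphism $\tau:\T^r\to T$ by
\[
\tau(e^{i\theta_1},\ldots,e^{i\theta_r})=\Exp\theta .
\]

\begin{lemma}\label{l1}
The map $\tau$ is semialgebraic and the function $d$ is definable. For all $x,y\in M$, the set $\{z\in\T^r:\ [o,\tau(z)]=[x,y]\}$ is finite.
\end{lemma}

\begin{proof}
We have $\Exp\theta=e^{A(\theta)}o$, where the infinitesimal transvections $A(\theta)$ are commuting skew-symmetric endomorphisms of $E$ that depend linearly on $\theta$. Hence $\Exp\theta$ is a finite sum of exponentials of imaginary linear forms, with vector coefficients. By periodicity it is a trigonometric polynomial, so $\tau$ is semialgebraic. In \eqref{dist} we may require $|\theta|\leq\operatorname{diam}M$, so $d$ is definable.

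Let $K$ be the stabilizer of $o$. For the last claim we must show that every $K$-orbit meets $T$ in a finite set. Consider a Killing field of $M$ that vanishes at $o$. As $T$ is totally geodesic, its tangential component along $T$ is a Killing field of a flat torus. This component is therefore parallel, and it is zero because it vanishes at $o$. Thus a $K$-orbit is orthogonal to $T$ at every common point. Both are compact submanifolds. If they had infinitely many common points, they would have a common nonzero tangent vector at an accumulation point, which is impossible.
\end{proof}

Along an arc, the distances in \eqref{F} can now be expressed through logarithms of algebraic functions.

\begin{lemma}\label{l2}
Let $\gamma:I\to X$ be a nonconstant arc. After passing to a subarc, there are an open ball $B\subset\R^\mu$, a Nash map $\iota:B\to X$, an arc $u:I\to B$ with $\gamma=\iota\circ u$, and analytic maps $\theta^1,\ldots,\theta^n:B\to\fa$, such that:
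\begin{enumerate}
\item[(i)] the components $u_1,\ldots,u_\mu$ of $u$ are algebraically independent over $\C$;
\item[(ii)] the functions $e^{i\theta^k_j}$ are Nash, and $[a_k\circ\iota,b_k\circ\iota]=[o,\Exp\theta^k]$ on $B$;
\item[(iii)] $d\big(a_k(\gamma(t)),b_k(\gamma(t))\big)=|\theta^k(u(t))|$ for all $t\in I$ and all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the Nash submanifolds of $X$ that contain a subarc of $\gamma$, choose one, $S$, of least dimension $\mu$, and restrict $\gamma$ to that subarc. Then no subarc lies in a semialgebraic subset of $S$ of dimension less than $\mu$. Indeed, such a subset is a finite union of Nash manifolds of dimension less than $\mu$. Their preimages under $\gamma$ are locally closed, and if they covered an interval one of them would have an interior point.

By Lemma \ref{l1}, the sets
\[
P_k=\big\{(x,z)\in S\times\T^r:\ [a_k(x),b_k(x)]=[o,\tau(z)]\big\}
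\]
are semialgebraic and have finite fibers over $S$. Hence there is a closed semialgebraic subset $Z$ of $S$, of dimension less than $\mu$, such that over each component of $S\setminus Z$ every $P_k$ is a finite union of graphs of Nash maps. The arc has a point outside $Z$. Let $\iota:B\to S\setminus Z$ be a Nash chart around this point, shrink $I$, and put $u=\iota^{-1}\circ\gamma$. The zero set in $B$ of a nonzero complex polynomial has dimension less than $\mu$, so (i) holds.

Each of the Nash maps $B\to\T^r$ that describe $P_k$ has countably many analytic lifts $\theta:B\to\fa$, and all of them satisfy (ii). By \eqref{dist}, the interval $I$ is covered by the countably many closed sets
\[
\big\{t\in I:\ d\big(a_k(\gamma(t)),b_k(\gamma(t))\big)=|\theta(u(t))|\big\}.
\]
By Baire's theorem one of them contains an interval. Shrinking $I$ in this way for $k=1,\ldots,n$, we obtain (iii).
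\end{proof}

Let $\cM$ be the field of germs of meromorphic functions of $t$ at a point $t_0$. Let $\cD$ be the set of all $\C$-linear maps $D:\cM\to\cM$ that satisfy the Leibniz rule; no continuity is required. Then $\cD$ is a vector space over $\cM$, it is closed under commutators, and it contains $\partial=d/dt$. Its elements need not obey the chain rule for transcendental functions, but they obey it for algebraic ones.

\begin{lemma}\label{l3}
Let $u:I\to B$ be an arc with algebraically independent components, let $t_0\in I$, and let $h$ be a complex valued Nash function on $B$. Then
\[
D(h\circ u)=\sum_{l=1}^\mu\big((\partial_lh)\circ u\big)\,Du_l,\quad D\in\cD.
\]
\end{lemma}

\begin{proof}
Let $P(x,Y)$ be a nonzero polynomial of least degree in $Y$ such that $P(x,h(x))=0$ on $B$, and put $h_1(x)=\partial_YP(x,h(x))$. The function $h_1$ is algebraic and not identically zero. The constant term of an equation of least degree for $h_1$ is a nonzero polynomial in $x$, which vanishes wherever $h_1$ does. Hence $h_1\circ u\neq0$ in $\cM$. Applying $D$ to $P(u,h\circ u)=0$ gives
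\[
(h_1\circ u)\,D(h\circ u)+\sum_l(\partial_lP)(u,h\circ u)\,Du_l=0 .
\]
Since $(\partial_lP)(x,h)=-h_1\partial_lh$ on $B$, the claim follows on dividing by $h_1\circ u$.
\end{proof}

The last lemma separates exact terms from logarithmic ones. It is a variant of the lemmas on differentials of Ax \cite{Ax} and Rosenlicht \cite{Ro}, and we follow their argument.

\begin{lemma}\label{l4}
Let $\phi_1,\ldots,\phi_N\in\cM$, $y_1,\ldots,y_L\in\cM\setminus\{0\}$ and $c_{\alpha\beta}\in\C$. Set
\[
\xi_\alpha(D)=D\phi_\alpha+\sum_{\beta=1}^Lc_{\alpha\beta}\frac{Dy_\beta}{y_\beta},\quad D\in\cD,\ \alpha=1,\ldots,N,
\]
and assume that $\xi_\alpha(\partial)=0$ for all $\alpha$. Let $v\in\cM^N$ satisfy $\sum_\alpha v_\alpha\xi_\alpha(D)=0$ for all $D\in\cD$. Then $v$ is a linear combination, with coefficients in $\cM$, of vectors $\lambda\in\C^N$ for which $\sum_\alpha\lambda_\alpha\phi_\alpha$ is constant.
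\end{lemma}

\begin{proof}
Let $W\subset\cM^N$ be the subspace of all vectors $v$ as in the statement. For $\phi\in\cM$ and $y\neq0$ we have
\[
\partial(D\phi)-D(\partial\phi)=[\partial,D]\phi,\qquad
\partial\Big(\frac{Dy}{y}\Big)-D\Big(\frac{\partial y}{y}\Big)=\frac{[\partial,D]y}{y}.
\]
Since $\xi_\alpha(\partial)=0$, this gives $\partial(\xi_\alpha(D))=\xi_\alpha([\partial,D])$. Differentiating the relation $\sum_\alpha v_\alpha\xi_\alpha(D)=0$, we see that $\partial v\in W$ whenever $v\in W$. Take the basis of $W$ in reduced echelon form. The derivative of a basis vector belongs to $W$ and vanishes in all pivot positions, so it is zero. Thus $W$ has a basis of constant vectors.

Let $\lambda\in W\cap\C^N$ and $\phi=\sum_\alpha\lambda_\alpha\phi_\alpha$. There are constants $c_\beta\in\C$ such that
\begin{equation}\label{log}
D\phi+\sum_\beta c_\beta\frac{Dy_\beta}{y_\beta}=0,\quad D\in\cD.
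\end{equation}
Suppose that $\phi$ is not constant. Complete it to a transcendence basis of $\cM$ over $\C$, and let $\Bbbk$ be the field generated over $\C$ by the other elements of this basis. The derivation $d/d\phi$ of $\Bbbk(\phi)$ extends uniquely to an element $D\in\cD$. The field $\Bbbk(\phi,y_1,\ldots,y_L)$ is a finite extension of $\Bbbk(\phi)$, so it embeds in the field of Puiseux series in $1/\phi$ over the algebraic closure of $\Bbbk$. By uniqueness, $D$ acts on it as termwise differentiation. The logarithmic derivative of a nonzero Puiseux series is $O(1/\phi)$. Then \eqref{log} reads $1+O(1/\phi)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}
The proof has three steps. Along an arc of stationary points, we first replace $F$ by an analytic function. We then show that the residuals are constant on a subarc. Finally we pass from arcs to the whole set $\St(F)$.

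\medskip
\textbf{Step 1.} Let $\gamma:I\to\St(F)$ be a nonconstant arc. Apply Lemma \ref{l2}, write $g$ for $g\circ\iota$, and define
\[
\widetilde F=g+\sum_{k=1}^nw_k|\theta^k|^p\quad\text{on }B.
\]
This function is of class $C^1$ because $p>1$. By \eqref{dist} and Lemma \ref{l2}(ii) we have $\widetilde F\geq F\circ\iota$, and by Lemma \ref{l2}(iii) equality holds at each point $u(t)$. As $\gamma(t)$ is stationary, it follows that
\[
\widetilde F(x)\geq\widetilde F(u(t))-o(|x-u(t)|)\quad\text{as }x\to u(t).
\]
Hence the gradient of $\widetilde F$ vanishes along $u$.

If $\theta^k\circ u$ is identically zero, then the $k$-th residual is constant along the arc and the $k$-th term of $\widetilde F$ has zero gradient there. We discard all such terms, and we shrink $I$ so that the remaining maps $\theta^k\circ u$ have no zero. Let $\theta=(\theta^k_j)$ be the vector formed by the remaining coordinates, and put
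\[
\Phi(\theta)=\sum_kw_k|\theta^k|^p .
\]
The function $\Phi$ is strictly convex, and it is analytic near $\theta(u(t))$. We have shown that
\begin{equation}\label{crit}
\partial_lg+\sum_{k,j}\frac{\partial\Phi}{\partial\theta^k_j}(\theta)\,\partial_l\theta^k_j=0
\quad\text{along }u,\qquad l=1,\ldots,\mu.
\end{equation}
In particular, $g+\Phi(\theta)$ is constant along $u$.

\medskip
\textbf{Step 2.} We show that $\theta$ is constant along $u$. Fix $t_0\in I$. In this step all functions are composed with $u$ and regarded as elements of $\cM$. Set
\[
y^k_j=e^{i\theta^k_j},\qquad\rho_k=|\theta^k|^2,\qquad s_k=\rho_k^{p/2},\qquad
v^k_j=\frac{\partial\Phi}{\partial\theta^k_j}(\theta),
\]
and, for $D\in\cD$,
\begin{equation}\label{forms}
\varepsilon^k_j(D)=D\theta^k_j-\frac{Dy^k_j}{iy^k_j},\qquad
\kappa_k(D)=\frac{Ds_k}{s_k}-\frac p2\,\frac{D\rho_k}{\rho_k}.
\end{equation}
By the ordinary chain rule, these expressions vanish for $D=\partial$.

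The functions $g$ and $y^k_j$ come from Nash functions on $B$, and $\partial_ly^k_j=iy^k_j\,\partial_l\theta^k_j$. Multiply \eqref{crit} by $Du_l$ and sum over $l$. By Lemma \ref{l3} we obtain
\begin{equation}\label{one}
Dg+\sum_{k,j}v^k_j\,\frac{Dy^k_j}{iy^k_j}=0,\quad D\in\cD.
\end{equation}
Next, $g+\sum_kw_ks_k$ is a constant, so it is annihilated by every $D\in\cD$. Since $\rho_k$ is a polynomial in the $\theta^k_j$, the Leibniz rule gives
\[
w_kDs_k=w_ks_k\,\kappa_k(D)+\frac{p\,w_ks_k}{2\rho_k}\,D\rho_k
=w_ks_k\,\kappa_k(D)+\sum_jv^k_j\,D\theta^k_j .
\]
Therefore
\begin{equation}\label{two}
Dg+\sum_kw_ks_k\,\kappa_k(D)+\sum_{k,j}v^k_j\,D\theta^k_j=0,\quad D\in\cD.
\end{equation}
When \eqref{one} is subtracted from \eqref{two}, the algebraic term $g$ disappears and we are left with
\[
\sum_{k,j}v^k_j\,\varepsilon^k_j(D)+\sum_kw_ks_k\,\kappa_k(D)=0,\quad D\in\cD.
\]

We apply Lemma \ref{l4} to the family \eqref{forms}. The function $\phi_\alpha$ is $\theta^k_j$ for $\varepsilon^k_j$, and it is $0$ for $\kappa_k$. We find that $v=(v^k_j)$ is a combination, with meromorphic coefficients, of constant vectors $\lambda$ for which $\sum_{k,j}\lambda^k_j\theta^k_j$ is constant. Consequently
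\begin{equation}\label{orth}
\sum_{k,j}v^k_j(t)\,\big(\theta^k_j(t')-\theta^k_j(t)\big)=0
\end{equation}
for all real $t,t'$ near $t_0$. Indeed, this holds when $t$ is not a pole of the coefficients, and then for all $t$ by continuity.

The left side of \eqref{orth} is the differential of $\Phi$ at $\theta(t)$ applied to $\theta(t')-\theta(t)$. If $\theta(t')\neq\theta(t)$, strict convexity gives $\Phi(\theta(t'))>\Phi(\theta(t))$. Exchanging $t$ and $t'$ gives the opposite inequality, which is absurd. Hence $\theta$ is constant near $t_0$. By Lemma \ref{l2}(ii), the map \eqref{res} is constant on a subarc of $\gamma$.

\medskip
\textbf{Step 3.} Let $\gamma$ be any arc in $\St(F)$ and let $Q$ be a $G$-invariant polynomial on $E\times E$. The function $Q(a_k\circ\gamma,b_k\circ\gamma)$ is analytic. By Step 2 it is constant on a subinterval, so it is constant. The invariant polynomials of a compact group separate its orbits, and therefore \eqref{res} is constant along the whole of $\gamma$.

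By Lemma \ref{l1} the function $F$ is definable. Definition \ref{d1} is a first order condition, so $\St(F)$ is definable as well. By (O1), it is a finite union of sets in each of which any two points lie on an arc. Hence \eqref{res} takes finitely many values on $\St(F)$. As a continuous map into the Hausdorff space $((M\times M)/G)^n$ with finitely many values, it is constant on connected components. \qed

\section{Proof of Theorem \ref{t2}}
The function $f$ has the form \eqref{F} with $X=M$, $g=0$, $a_k(x)=x$ and $b_k(x)=q_k$. The sets $\St(f)$ form a definable family with parameters $q_1,\ldots,q_n$, $w_1,\ldots,w_n$ and $p$. By (O2), their number of connected components is bounded by a constant $C(M,n)$. By Theorem \ref{t1}, the relative positions $[x,q_k]$ are constant on each component, and so are the scalar products $\langle x,q_k\rangle$. These determine the orthogonal projection of $x$ on $V$. If $M\subset V$, this projection is $x$ itself. This proves (i).

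Now let $M=\Sph^m$. The function $f$ is invariant under $O(V^\perp)$, and two points of the sphere lie in the same orbit of this group exactly when they have the same projection on $V$. By (i), the set $\St(f)$ is a union of at most $C(\Sph^m,n)$ orbits. If $\dim V\geq m$, each orbit has at most two points.

It remains to remove the dependence on $m$. If $m>n$, choose a line $L\subset V^\perp$ and let $S'$ be the unit sphere of $V\oplus L$, whose dimension is between $1$ and $n$. Every orbit meets $S'$. The restriction of $f$ to $S'$ is the Fr\'echet function of the same sample in $S'$, and the points of $\St(f)\cap S'$ are stationary for it. Thus (ii) holds with $C(n)=\max_{1\leq m\leq n}C(\Sph^m,n)$.

For (iii), recall that $\bar d(Hx,Hq)=\min_{h\in H}d(x,hq)$, and set $\bar f=\sum_kw_k\bar d(\cdot,Hq_k)^p$. On the Nash manifold $X=M\times H^n$ consider
\[
F(x,h_1,\ldots,h_n)=\sum_{k=1}^nw_k\,d(x,h_kq_k)^p\geq\bar f(Hx).
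\]
Let $Hx$ be a local minimizer of $\bar f$, and choose $h_k\in H$ with $d(x,h_kq_k)=\bar d(Hx,Hq_k)$. Equality then holds above, so $(x,h_1,\ldots,h_n)$ is a local minimizer of $F$. By Theorem \ref{t1}, the vector $(d(x,h_kq_k))_{1\leq k\leq n}$ belongs to a finite set. \qed

\section{Proof of Theorem \ref{t3}}
Any three of the four vectors in \eqref{four} are linearly independent. Hence the only projective transformation that fixes the four points is the identity. The projective unitary group has index two in the isometry group of $\C P^2$, so at most $2\cdot4!$ isometries preserve the sample.

We represent points by unit vectors of $\C^3$, take all the weights equal to $1$, and normalize the metric so that $d(x,q)=\arccos|q^*x|$. Then
\[
f(x)=\sum_{k=1}^4\psi(c_k),\qquad c_k=|q_k^*x|^2,\qquad\psi(c)=\big(\arccos\sqrt c\,\big)^2 .
\]
For $0<s<\pi/2$ we have $\psi'(\cos^2s)=-2s/\sin2s$, and $2s/\sin2s$ increases strictly with $s$. Thus $\psi$ is strictly decreasing and strictly convex on $[0,1]$. For $x=(x_0,x_1,x_2)$, the four numbers $c_k$ are $|2x_0\pm x_2|^2/5$ and $|2x_1\pm x_2|^2/5$. Their average is
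\[
\frac{8|x_0|^2+8|x_1|^2+4|x_2|^2}{20}=\frac{2-|x_2|^2}{5}.
\]
By Jensen's inequality,
\[
f(x)\geq4\psi\Big(\frac{2-|x_2|^2}{5}\Big)\geq4\psi\Big(\frac25\Big).
\]
Equality holds throughout exactly when $x_2=0$ and the four numbers $c_k$ coincide, that is, when $x_2=0$ and $|x_0|=|x_1|$. The set of Fr\'echet means is therefore the circle $\{[1:e^{it}:0]:\ t\in\R\}$. \qed

\end{document}
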